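\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,times}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cl}{Claim}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of {#1}:}}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\etal}{\textit{et~al.}}
\newcommand{\thebox}[1]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\end{minipage}}\end{center}}

\title{When Three is a Crowd: \\ Online Contention Resolution for Matchings \\ Cannot Reach the Independence Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the edges of a graph arrive one at a time, and that edge $e$ is active independently with probability $x_e$, where $x$ is a fractional matching. An online contention resolution scheme must build a matching out of active edges, deciding on each edge when it arrives. For how large a constant $c$ can it select \emph{every} edge with probability $c\,x_e$? If the two endpoints of an edge were free independently of each other, one could take $c=(3-\sqrt5)/2\approx0.38197$. This \emph{independence benchmark} is known to be attainable on bipartite graphs, and in the limit where all the $x_e$ are small, and it has been conjectured to be the right answer. We bound all adaptive schemes by a linear program and obtain the following:
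\begin{itemize}\setlength{\itemsep}{0pt}
\item On general graphs no scheme achieves $c=0.3805$, even if it knows the arrival order. So the independence benchmark is not attainable. The best previous bound was $0.390$ [Ma, MacRury and Nuti].
\item General graphs are strictly harder than bipartite graphs, and small edge values are not the worst case. Two large edges are enough to make the difference.
\item The same bound holds for prophet inequalities for matchings, measured against the ex-ante LP.
\end{itemize}
\end{abstract}

\section{Introduction}

Online contention resolution schemes (OCRSs) were introduced by Feldman, Svensson and Zenklusen~\cite{FSZ} to round LP solutions when decisions cannot be postponed. For matchings the problem is as follows. We are given a graph $G=(V,E)$ and values $x_e\ge0$ that add up to at most $1$ at each vertex. The edges arrive in an order chosen by an adversary, and each is \emph{active} with probability $x_e$, independently of the others. We learn whether an edge is active when it arrives, and must then select it or discard it for good. Only active edges may be selected, and they must form a matching. The scheme is \emph{$c$-selectable} if it selects each edge $e$ with probability at least $c\,x_e$. Such a scheme turns an LP solution into an online policy that keeps a $c$ fraction of its value, and this is how it is used in prophet inequalities and posted pricing.

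There is a natural candidate for the best $c$, which goes back to Ezra~\etal~\cite{EFGT}. If every edge is selected with probability exactly $c\,x_e$, then every vertex is free with probability at least $1-c$. If these events were independent for the two endpoints of an arriving edge, we could keep going as long as $(1-c)^2\ge c$, that is, up to
\[ \alpha=\frac{3-\sqrt5}{2}=0.38196\ldots \]
Ma, MacRury and Nuti~\cite{MMN} call $\alpha$ the \emph{independence benchmark}, and they attain it in the limit $\max_e x_e\to0$. Aminian, Niazadeh and Nuti~\cite{ANN} attain it on all bipartite graphs, and record it as the conjectured optimum for matchings. For general graphs the known bounds, $0.344$ from below~\cite{MMG} and $0.390$ from above~\cite{MMN}, leave open whether $\alpha$ can be reached. We show that it cannot.

\begin{thm}\label{th:main}
There are a simple graph, a fractional matching $x$ and an arrival order for which no OCRS is $0.3805$-selectable. This holds even for schemes that know the order and have unlimited computing power. Moreover, for any given $\eta>0$, the instance can be chosen so that $x_e\le\eta$ for all but two edges.
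\end{thm}

Our LP bound resembles one in the work of Bansal~\etal~\cite{BGLMNR} on stochastic matching: the probabilities with which an adaptive strategy takes its actions satisfy a linear program, so the LP value bounds all adaptive strategies at once. They use such an LP to bound the optimum, and then round it. We use it as a certificate of impossibility. Their LP has one variable per edge, which is too coarse for this purpose. Ours records the joint state of two vertices over time, together with a summary of the rest of the graph. The instance has two parts.
\begin{itemize}\setlength{\itemsep}{0pt}
\item The first part (\S\ref{sec:pool}) consists of \emph{pools} of vertices. On average, only about a $1-c$ share of a pool is left free. However, with high probability this share is at least about $0.567$, whatever the scheme does.
\item The second part (\S\ref{sec:main}) consists of two vertices $u,v$ that compete for a common neighbor $w$, and get the rest of their load from the pools. A last, light edge $uv$ forces $u$ and $v$ to be free together with probability at least $c$.
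\end{itemize}
The common neighbor makes the states of $u$ and $v$ negatively correlated. A scheme can try to repair this by favoring edges at $u$ when $v$ is already matched, and vice versa. It can also arrange for the pools to be unusually free in exactly those runs where it needs them. The LP accounts for both remedies, and shows that together they fall short.

\paragraph{Which Instances Are Hardest?} Let $c_{\rm gen}$ and $c_{\rm bip}$ be the best selectability attainable on all graphs and on all bipartite graphs. Let $c_{\rm van}$ be the limit, as $\eta\to0$, of the best selectability on simple graphs with all $x_e\le\eta$. In several other models of contention resolution the tight examples have vanishing edge values; see the discussion in~\cite{MMN}. This is not so here. Since $c_{\rm bip}\ge\alpha$ by~\cite[Theorem~2]{ANN} and $c_{\rm van}\ge\alpha$ by~\cite[Theorem~1.1]{MMN}, Theorem~\ref{th:main} gives the following at once.

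\begin{thm}\label{th:sep}
$c_{\rm gen}\le0.3805<\alpha\le\min\{c_{\rm bip},\,c_{\rm van}\}$.
\end{thm}

\paragraph{Ex-Ante Prophet Inequalities.} Now let edge $e$ have reward $r_e$ with probability $p_e$ and reward $0$ otherwise, and let the goal be to collect a matching of large expected reward online. The \emph{ex-ante LP} maximizes $\sum_e r_ep_ey_e$ subject to $\sum_{e\ni v}p_ey_e\le1$ for all $v$ and $0\le y_e\le1$ for all $e$. It is the LP of~\cite{BGLMNR} without timeouts. In Section~\ref{sec:exante} we deduce the following.

\begin{thm}\label{th:exante}
There is an instance with a fixed, known arrival order on which every online algorithm earns less than $0.3805$ times the value of the ex-ante LP.
\end{thm}

\subsection{Related Work.}

Contention resolution schemes were first defined offline, by Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. Bounding adaptive policies by an LP over their marginals was used for stochastic knapsack by Dean, Goemans and Vondr\'ak~\cite{DGV}, before~\cite{BGLMNR} brought it to matchings. For matchings under adversarial edge arrivals, Ezra~\etal~\cite{EFGT} gave a $0.337$-selectable scheme, and MacRury, Ma and Grammel~\cite{MMG} improved the guarantee to $0.344$.

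On the negative side, the first bounds were $4/9$~\cite{GW} and $3/7$~\cite{CCFPW}, and both hold for bipartite graphs. The two papers closest to ours are~\cite{MMG} and~\cite{MMN}, and we borrow from each. The bound $0.4$ of~\cite{MMG} uses a $4$-cycle of heavy edges followed by light diagonals. The idea of creating negative correlation through a common neighbor, and then testing it with a light edge, is theirs. The bounds of~\cite{MMN}, namely $0.390$ for general graphs and $0.393$ for trees, use only edges of vanishing value. Our pools are a construction of that kind. On their own they lead to the same number $0.390$ (see the end of \S\ref{sec:pool}), and we claim no novelty for them. What is new is the way the two ingredients are combined, and the LP that controls the correlation between them. It is also shown in~\cite{MMN} that schemes with a certain concentration property cannot exceed $\alpha$. Theorem~\ref{th:main} makes no assumption on the scheme, and goes below $\alpha$.

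If the edges arrive in uniformly random order, a guarantee of $0.474$ is possible and no scheme beats $1/2$~\cite{MMG}. Our instance depends on its arrival order and says nothing about that model.

\subsection{Preliminaries.}

A vertex is \emph{free} if no selected edge covers it, and its \emph{load} is the sum of $x_e$ over its edges. The \emph{history} at a given time consists of all the random bits of the scheme and the states of the edges that have arrived. The states of the remaining edges are independent of the history.

We may assume that a $c$-selectable scheme is \emph{exact}, meaning that it selects each edge $e$ with probability exactly $c\,x_e$. Indeed, suppose that it selects $e$ with probability $s_e\ge c\,x_e$. Run it in the background, and whenever it selects $e$, keep $e$ with probability $c\,x_e/s_e$. The edges that are kept form a matching and are chosen online. From now on ``selected'' and ``free'' refer to this matching.

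Let $\Omega$ be the solution of $\e^{-\Omega}=\Omega$, so that $0.56714<\Omega<0.56715$. Throughout, $m\ge8$ is an integer and $\eps=1/m$.

\section{Pools of Vertices}\label{sec:pool}

A pool is built in layers, each much smaller than the one before. Every vertex spreads its load evenly over all the earlier layers.

\thebox{
\begin{enumerate}\setlength{\itemsep}{0pt}
\item The vertices form layers $V_0,V_1,\dots,V_m$, where $V_j$ has $n_j=(2m)^{m+4-j}$ vertices.
\item For $0\le i<j\le m$, each $z\in V_j$ is joined to each $y\in V_i$ by an edge of value $\frac{1-\eps}{j\,n_i}$.
\item The edges arrive in phases $j=1,\dots,m$. Phase $j$ consists of the edges from $V_j$ to the earlier layers, in any fixed order.
\end{enumerate}}

The layer sizes satisfy
\begin{equation}\label{eq:sizes}
1+\sum_{j>i}n_j\;\le\;\Bigl(\frac1{16m^4}+\frac1{2m-1}\Bigr)n_i\;\le\;\eps\,n_i\qquad\text{for all } i .
\end{equation}
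Let $\psi_j$ be the fraction of $V_j$ that is free at the end of phase $m$, and let $a_j=(\psi_0+\dots+\psi_j)/(j+1)$. We call $a_m$ the \emph{free share} of the pool. The next lemma says that a scheme has little room to push the free share below its mean. The reason is that if few vertices of the earlier layers are free, then few vertices of the next layer can be matched.

\begin{lem}\label{lem:pool}
Suppose that an instance contains a pool whose edges arrive consecutively, before any other edge that touches the pool. Then every exact $c$-selectable scheme satisfies
\[ \E\bigl[\max\{a_m,\Omega\}\bigr]\le 1-c+7\eps . \]
\end{lem}

\begin{pf}
For $j\ge1$, each vertex of $V_j$ is matched during phase $j$ with probability $c(1-\eps)$. Hence $\E[\psi_j]\le1-c+\eps$. Together with $\psi_0\le1$, this gives
\begin{equation}\label{eq:mean}
\E[a_m]\le 1-c+2\eps .
\end{equation}

We now bound $a_m$ from below. Every pool edge that touches $V_i$ and arrives after phase $i$ has its other endpoint in a later layer. So by~\eqref{eq:sizes}, at most an $\eps$ fraction of $V_i$ gets matched in phases $i+1,\dots,m$. In particular $\psi_0\ge1-\eps$.

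Fix $j\ge1$ and condition on the history before phase $j$. Let $F$ be the set of vertices in $V_0\cup\dots\cup V_{j-1}$ that are free at that time. The edges from a vertex $z\in V_j$ to $F$ have a total value $\theta$ that does not depend on $z$. By the previous paragraph, $\theta\le a_{j-1}+\eps$ however the run continues. Call $z$ \emph{stranded} if none of its edges to $F$ is active. A stranded vertex is still free at the end of phase $j$. All pool edges have value at most $\eps$, and $1-x\ge\e^{-x-x^2}$ for $0\le x\le1/2$. So $z$ is stranded with probability at least $\e^{-\theta-\eps}\ge\e^{-\theta}-\eps$. These events involve disjoint sets of edges and are therefore independent. By Chebyshev's inequality, the stranded fraction of $V_j$ is at least $\e^{-\theta}-2\eps$, except with probability $1/(4n_j\eps^2)\le\eps^2$. Outside this exceptional event,
\[ \psi_j\;\ge\;\e^{-\theta}-3\eps\;\ge\;\e^{-a_{j-1}}-4\eps . \]
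By a union bound, this holds for all $j=1,\dots,m$ with probability at least $1-\eps$.

When it does, we claim that $a_j\ge\Omega-4\eps$ for all $j$. This is clear for $j=0$. For $j\ge1$, the function $a\mapsto ja+\e^{-a}$ is nondecreasing on $a\ge0$, and $\Omega-4\eps\ge0$. So by induction,
\[ (j+1)a_j\;\ge\; j\,a_{j-1}+\e^{-a_{j-1}}-4\eps\;\ge\; j(\Omega-4\eps)+\e^{-\Omega}-4\eps\;=\;(j+1)(\Omega-4\eps). \]
It follows that $\E[\max\{\Omega-a_m,0\}]\le5\eps$. Adding this to~\eqref{eq:mean} proves the lemma.
\end{pf}

We remark that a random variable with values in $[\Omega,1]$ and mean $1-c$ has second moment at most $1-(1+\Omega)c$. Asking that two random vertices of a pool be free together with probability at least $c$ thus leads to $c\le1/(2+\Omega)\approx0.390$, which is the value of the bound in~\cite{MMN}. We will not use this.

\section{Online Contention Resolution: General Graphs}\label{sec:main}

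We can now describe the instance $G_m$. It consists of $m$ disjoint pools $P_1,\dots,P_m$ and three more vertices $u,v,w$. Let $\delta=(\frac12-\eps)/m$. The edges arrive as follows.

\thebox{
\begin{enumerate}\setlength{\itemsep}{0pt}
\item The edges inside $P_1,\dots,P_m$ arrive, one pool after another.
\item The edges $uw$ and $vw$ arrive. Each has value $1/2$.
\item For each round $t=1,\dots,m$: the edges from $u$ and from $v$ to all vertices of $P_t$ arrive, in any fixed order. An edge to layer $V_i$ of $P_t$ has value $\frac{\delta}{(m+1)n_i}$.
\item The edge $uv$ arrives. It has value $\eps$.
\end{enumerate}}

\paragraph{Feasibility.} The graph is simple. The load of $w$ is $1$. Each of $u$ and $v$ receives load $\delta$ per round, so its total load is $\frac12+m\delta+\eps=1$. A vertex in layer $V_i$ of a pool receives load at most $1-\eps$ from the earlier layers. From the later layers and from $u,v$ it receives at most $(1+\sum_{j>i}n_j)/n_i\le\eps$, by~\eqref{eq:sizes}. Hence $x$ is a fractional matching. All edges except $uw$ and $vw$ have value at most $\eps$.

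\subsection{The Linear Program}

Fix an exact $c$-selectable scheme for $G_m$. Let $\phi_t$ be the larger of $\Omega$ and the free share of $P_t$. We call $\phi=(\phi_1,\dots,\phi_m)$ the \emph{scenario}. It is determined at the end of Step~1, and it ranges over a finite subset of $[\Omega,1]^m$. Let $X_t\in\{0,1,2\}$ be the number of matched vertices among $u,v$ after round $t$, with $X_0$ referring to the end of Step~2.

For each scenario $\phi$ the LP has the following nonnegative variables.
\begin{itemize}\setlength{\itemsep}{0pt}
\item $q$ is the probability that the scenario is $\phi$.
\item $A_t$, $B_t$, $D_t$ are the probabilities that the scenario is $\phi$ and $X_t$ equals $0$, $1$, $2$, respectively.
\item $f_t$, $g_t$, $k_t$ are the probabilities that the scenario is $\phi$ and $(X_{t-1},X_t)$ equals $(0,1)$, $(1,2)$, $(0,2)$, respectively.
\end{itemize}
We leave the index $\phi$ out of the notation, and write a bar for the sum over all scenarios. Note that $\phi_t$ is a coefficient and not a variable, so the constraints below are linear.
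\begin{equation}
\text{maximize }\ \overline D_m \tag{LP}\label{LP}
\end{equation}
\hspace{1.5cm}subject to
\begin{align}
&\overline q=1,\qquad \textstyle\sum_\phi\phi_t\,q\le1-c+7\eps &&\forall t\ge1\label{lp:pool}\\
&A_0+B_0=q,\qquad B_0\le\tfrac34\,q,\qquad D_0=0 &&\forall\phi\label{lp:start}\\
&A_t=A_{t-1}-f_t-k_t,\quad B_t=B_{t-1}+f_t-g_t,\quad D_t=D_{t-1}+g_t+k_t &&\forall\phi,\ t\ge1\label{lp:flow}\\
&f_t\le2\delta\phi_tA_{t-1},\qquad g_t\le\delta\phi_tB_{t-1},\qquad k_t\le\delta^2q &&\forall\phi,\ t\ge1\label{lp:cap}\\
&\overline B_t+2\overline D_t=c\,(1+2\delta t) &&\forall t\ge0\label{lp:marg}
\end{align}

\begin{cl}\label{cl:valid}
If $G_m$ has a $c$-selectable scheme, then~\eqref{LP} has a feasible solution of value at least $3c-1-2\eps$.
\end{cl}

\begin{pf}
Make the scheme exact, and set the variables to the probabilities described above. Constraint~\eqref{lp:pool} follows from Lemma~\ref{lem:pool}. For~\eqref{lp:start}, at most one of $uw$ and $vw$ can be selected, so $X_0\le1$. Also, $X_0=1$ requires one of these two edges to be active, which has probability $3/4$ independently of the scenario. Constraint~\eqref{lp:flow} holds because $X_t$ is nondecreasing in $t$.

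For~\eqref{lp:cap}, condition on the history before round $t$. It determines $\phi$, the states of $u$ and $v$, and the set of free vertices of $P_t$. The edges from $u$ to this set have total value $\delta$ times the free share of $P_t$. So one of them is active with probability at most $\delta\phi_t$. The same holds for $v$, independently. A free vertex among $u,v$ can be matched in round $t$ only if it has such an active edge, and the three inequalities follow.

Constraint~\eqref{lp:marg} says that $\E[X_t]=c(1+2\delta t)$. This is true because the scheme is exact, and each of $u,v$ has received load $\frac12+\delta t$ by the end of round $t$.

Finally, the edge $uv$ is selected with probability $c\eps$. It can be selected only if it is active and $X_m=0$, and these two events are independent. Hence $\Pr[X_m=0]\ge c$, and
\[ \overline D_m=\Pr[X_m=0]-1+\E[X_m]\ge c-1+c(2-2\eps)\ge3c-1-2\eps . \]
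\end{pf}

\subsection{The Analysis}

It remains to bound~\eqref{LP} from above, so fix any feasible solution. Apart from the negligible terms $k_t$, the objective grows only through the state in which exactly one of $u,v$ is matched, at a rate of at most $\phi_tB_{t-1}$. Constraints~\eqref{lp:pool} and~\eqref{lp:marg} control the averages of $\phi_t$ and of $B_{t-1}$, but the two may be large in the same scenarios. We therefore need a bound on $B_{t-1}$ that holds in each scenario. The trivial bound $B_{t-1}\le q$ narrowly fails to get below $\alpha$.

A scheme can keep $B_t$ large by passing up chances to match the second vertex. To keep track of this, define for each scenario
\[ h_t=\delta\phi_tB_{t-1}-g_t\qquad\text{and}\qquad H_t=h_1+\dots+h_t , \]
with $H_0=0$. By~\eqref{lp:cap} we have $h_t\ge0$. Also let
\[ \beta(\sigma)=\tfrac54\sigma-\tfrac12\sigma^2\qquad\text{and}\qquad\beta_t=\beta(\e^{-\Omega\delta t}) . \]
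The function $\beta$ is increasing on $[0,1]$, so $0\le\beta_t\le3/4$.

\begin{lem}\label{lem:B}
In every scenario and for every $T\in\{0,\dots,m\}$, we have $B_T\le(\beta_T+\eps/2)\,q+H_T$.
\end{lem}

\begin{pf}
For $0\le t\le T$ let
\[ \sigma_t=\prod_{i=t+1}^{T}(1-\delta\phi_i)\qquad\text{and}\qquad Y_t=\sigma_tB_t+2\sigma_t(1-\sigma_t)A_t . \]
Since $m\delta\le1/2$, we have $1/2\le\sigma_t\le1$. Also $\sigma_T=1$, so $Y_T=B_T$.

Fix $t\ge1$, and write $\sigma=\sigma_t$ and $p=\delta\phi_t$, so that $\sigma_{t-1}=(1-p)\sigma$. Using~\eqref{lp:flow}, the identity $B_{t-1}-g_t=(1-p)B_{t-1}+h_t$, and $k_t\ge0$, we get
\begin{align*}
Y_t&\le\sigma\bigl((1-p)B_{t-1}+h_t\bigr)+2\sigma(1-\sigma)A_{t-1}+\sigma(2\sigma-1)f_t\\
&\le\sigma_{t-1}B_{t-1}+h_t+\bigl[2\sigma(1-\sigma)+2p\sigma(2\sigma-1)\bigr]A_{t-1}.
\end{align*}
The second inequality uses $1/2\le\sigma\le1$ and the bound on $f_t$ in~\eqref{lp:cap}. The expression in square brackets equals $2\sigma_{t-1}(1-\sigma_{t-1})+2p^2\sigma^2$. Since $A_{t-1}\le q$, it follows that $Y_t\le Y_{t-1}+h_t+2\delta^2q$. Summing over $t$ and using $2m\delta^2\le\eps/2$ gives
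\[ B_T\le Y_0+H_T+\eps q/2 . \]
By~\eqref{lp:start} and $\sigma_0\ge1/2$,
\[ Y_0=2\sigma_0(1-\sigma_0)\,q+\sigma_0(2\sigma_0-1)B_0\le\bigl[2\sigma_0(1-\sigma_0)+\tfrac34\sigma_0(2\sigma_0-1)\bigr]q=\beta(\sigma_0)\,q . \]
Finally, every $\phi_i$ is at least $\Omega$. So $\sigma_0\le\e^{-\Omega\delta T}$, and hence $\beta(\sigma_0)\le\beta_T$.
\end{pf}

We now combine the constraints, with multipliers chosen so that passing up a chance never pays. The bound involves the two constants
\[ \kappa=\frac12\Bigl(3-\Omega-\frac1\Omega\Bigr)\qquad\text{and}\qquad\nu=\frac54\Bigl(\frac1{\sqrt\Omega}-1\Bigr)-\frac\Omega4 . \]

\begin{lem}\label{lem:value}
Fix $c\in[0,1]$. Every feasible solution to~\eqref{LP} has value at most $\kappa c+\nu(1-c-\Omega)+o(1)$, where the $o(1)$ term depends only on $m$ and $c$ and tends to $0$ as $m\to\infty$.
\end{lem}

\begin{pf}
In each scenario, \eqref{lp:flow} and~\eqref{lp:cap} give
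\[ D_t-D_{t-1}\le\delta\Omega B_{t-1}+\delta(\phi_t-\Omega)B_{t-1}-h_t+\delta^2q . \]
Since $0\le\phi_t-\Omega\le1/2$, Lemma~\ref{lem:B} bounds the second term on the right:
\[ \delta(\phi_t-\Omega)B_{t-1}\le\delta\beta_{t-1}(\phi_t-\Omega)\,q+\tfrac\delta2H_{t-1}+\tfrac14\delta\eps q . \]
Now sum over the scenarios. By~\eqref{lp:marg} we have $\overline B_{t-1}=c(1+2\delta(t-1))-2\overline D_{t-1}$. By~\eqref{lp:pool} we have $\sum_\phi(\phi_t-\Omega)q\le1-c-\Omega+7\eps$. Using also $\beta_{t-1}\le3/4$ and $\delta\le\eps/2$, we obtain
\begin{equation}\label{eq:step}
\overline D_t-(1-2\Omega\delta)\overline D_{t-1}\;\le\;\delta R_t+\tfrac\delta2\overline H_{t-1}-\overline h_t+6\delta\eps ,
\end{equation}
where
\[ R_t=\Omega c\bigl(1+2\delta(t-1)\bigr)+\beta_{t-1}(1-c-\Omega) . \]

Multiply~\eqref{eq:step} by $\rho_t=(1-2\Omega\delta)^{m-t}$ and add over $t=1,\dots,m$. The left side telescopes to $\overline D_m$, because $\overline D_0=0$. Since $m\delta\le1/2$, we have $1-\Omega\le\rho_t\le1$. So the coefficient of $\overline h_i$ on the right side is
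\[ -\rho_i+\frac\delta2\sum_{t>i}\rho_t\;\le\;-(1-\Omega)+\frac14\;<\;0 . \]
As $\overline h_i\ge0$, these terms can be dropped, which leaves
\[ \overline D_m\le\delta\sum_{t=1}^m\rho_tR_t+3\eps . \]

The right side depends only on $m$ and $c$. It is a Riemann sum in $s=\delta t$, and as $m\to\infty$ it converges to
\[ \int_0^{1/2}\e^{-\Omega(1-2s)}\Bigl[\Omega c\,(1+2s)+\beta(\e^{-\Omega s})(1-c-\Omega)\Bigr]\,ds . \]
Using $\e^{-\Omega}=\Omega$, the two parts of the integral are
\begin{align*}
\int_0^{1/2}\Omega(1+2s)\,\e^{-\Omega(1-2s)}\,ds&=\frac12\Bigl(2-\Omega-\frac{1-\Omega}{\Omega}\Bigr)=\kappa ,\\
\int_0^{1/2}\e^{-\Omega(1-2s)}\beta(\e^{-\Omega s})\,ds&=\Omega\int_0^{1/2}\Bigl(\frac54\e^{\Omega s}-\frac12\Bigr)ds=\frac54\bigl(\e^{\Omega/2}-1\bigr)-\frac\Omega4=\nu .
\end{align*}
This proves the lemma.
\end{pf}

\begin{proofof}{Theorem~\ref{th:main}}
Let $c=0.3805$. From $0.56714<\Omega<0.56715$ we get
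\[ \kappa<0.33483,\qquad 0<\nu<0.26806,\qquad 0<1-c-\Omega<0.05236 . \]
Therefore
\[ \kappa c+\nu(1-c-\Omega)<0.14144<0.1415=3c-1 . \]
By Claim~\ref{cl:valid} and Lemma~\ref{lem:value}, the instance $G_m$ has no $c$-selectable scheme once $m$ is large enough. We placed no restriction on what the scheme knows about the order or on its running time. Taking $m\ge1/\eta$ as well ensures that only $uw$ and $vw$ can have value above $\eta$.
\end{proofof}

\section{Ex-Ante Prophet Inequalities}\label{sec:exante}

The passage from schemes to rewards is a standard duality argument; see, for example, Lee and Singla~\cite{LS}. We include it for completeness.

\medskip
\begin{proofof}{Theorem~\ref{th:exante}}
Take the graph, the vector $x$ and the order from Theorem~\ref{th:main}, and let $c=0.3805$. There are finitely many deterministic schemes for this instance. So the vectors $(\Pr[e\text{ is selected}])_{e\in E}$ of all schemes form a polytope $K$. By Theorem~\ref{th:main}, the point $c\,x$ lies outside the closed convex set $K-\mathbb R^E_{\ge0}$. Hence there is a vector $r$ with $r\cdot z<c\,(r\cdot x)$ for all $z$ in this set. Since the set is unbounded in every negative coordinate direction, $r\ge0$.

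Give edge $e$ the reward $r_e$ with probability $p_e=x_e$, and call $e$ active in that case. An online algorithm gains nothing from an inactive edge, so its expected reward is at most $\max_{z\in K}r\cdot z<c\,(r\cdot x)$. On the other hand, $y\equiv1$ is feasible for the ex-ante LP and has value $r\cdot x$.
\end{proofof}

\section{Final Remarks}

Our result decides whether the independence benchmark can be attained on general graphs, but it does not determine the optimal selectability. We have no reason to believe that $0.3805$ is tight. Both the triangle $uvw$ and the pools make our instance non-bipartite, and it would be interesting to know how the best guarantee depends on the length of the shortest odd cycle. Finally, Theorem~\ref{th:exante} compares online algorithms with the LP. It does not give a new bound against the expected weight of the best matching in hindsight, which may be smaller.

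\end{document}
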